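\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\M}{\mathcal M}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rank}{rk}

\begin{document}
\title{Variation of the Gieseker--Li--O'Grady Bound with the Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal dependence on the polarization $H$ in the
irreducibility theorem for moduli of sheaves on a surface $X$. The moduli space
of $H$-stable sheaves of rank $r$ is irreducible, normal and of the expected
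dimension, or empty, once the discriminant exceeds
$\frac{r^2-1}{3}\max(K_X\cdot H,0)^2/H^2$ by a constant depending only on $X$
and $r$. The coefficient is best possible in every rank. It follows that a
surface of general type has bounds independent of $H$ in all ranks exactly when
each of its nonzero nef classes is big.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with canonical class $K$, and
let $H$ be an ample divisor. Write $\M_H$ for the moduli space of Gieseker
$H$-stable sheaves of rank $r\ge2$ with fixed determinant and discriminant
$\Delta=2rc_2-(r-1)c_1^2$. Its expected dimension is
$$d=\Delta-(r^2-1)\chi(\Oh_X).$$
Donaldson \cite{D} and Zuo \cite{Z} proved in rank two that this is the true
dimension for large $\Delta$. Gieseker--Li \cite{GL1,GL2} and O'Grady \cite{O}
then proved in every rank that $\M_H$ is irreducible and normal of dimension $d$
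for large $\Delta$.

The meaning of ``large'' depends on $H$. The effective bounds of O'Grady
\cite{O} and Langer \cite{L} involve the degree of a sufficiently positive
multiple of $H$. Crossing walls one at a time, as in Qin \cite{Q1}, Yoshioka
\cite{Y} and \cite[\S4.C]{HL}, compares two fixed polarizations, again for
$\Delta$ large in terms of both. But one often chooses $H$ after $\Delta$, close
to the boundary of the ample cone. There the moduli spaces can behave badly, as
the examples of Coskun--Huizenga \cite{CH} on blown-up planes show. This leaves
two questions. How fast must $\Delta$ grow as $H$ varies? On which surfaces
does one bound serve for all $H$?

Our answer is expressed by the scale-invariant number
$$\vartheta(H)=\frac{\max(K\cdot H,0)^2}{H^2}.$$
We prove (Theorem \ref{t:main}) that there is a constant $C=C(X,r)$ such that,
for every $H$, the space $\M_H$ is empty or is an irreducible normal local
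complete intersection of dimension $d$ whenever
\begin{equation}\label{e:main}
\Delta\ \ge\ \frac{r^2-1}{3}\,\vartheta(H)+C.
\end{equation}
In this range the birational type of a nonempty $\M_H$ does not depend on $H$.
With no condition on $\Delta$, we have
\begin{equation}\label{e:dim}
\dim\M_H\ \le\ d+\frac{r^2-1}{24}\,\vartheta(H)+C.
\end{equation}
Neither coefficient can be lowered, in any rank. Both are attained
asymptotically on every surface with an irrational nef ray $D$ such that $D^2=0$
and $K\cdot D>0$ (Theorem \ref{t:sharp}). We know of no earlier bound whose
dependence on $H$ is optimal.

We also answer the second question for surfaces of general type. Bounds
independent of $H$ exist in all ranks if and only if every nonzero nef class is
big, and this is already decided in rank four (Theorem \ref{t:uniform}).

The proof of \eqref{e:main} takes as input the theorem of Gieseker--Li and
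O'Grady for one auxiliary polarization $A$. We do not try to optimize $C$, nor
do we decide when $\M_H$ is empty. As in \cite{Q1,Y,HL}, we count the sheaves
whose stability changes, using the deformation theory of flags of
Dr\'ezet--Le Potier \cite{DL}. Our count differs from the usual one in two
respects:

(1) We cross all the walls between $A$ and $H$ at once, by filtering an
$H$-semistable sheaf according to $A$. The obstruction spaces are then bounded
independently of $H$.

(2) The slope differences in this filtration need not be orthogonal to a common
ample class, so the Hodge index theorem does not control them one by one.
Proposition \ref{p:key} controls them together.

\section{Background}

For a real class $H$ and a torsion-free sheaf $E$, put
$\mu_H(E)=c_1(E)\cdot H/\rank E$. Slope stability and slope semistability refer
to $\mu_H$. Slope stable sheaves are Gieseker stable, and Gieseker semistable
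sheaves are slope semistable. We write $\overline{\M}_H$ for the Gieseker
compactification of $\M_H$, and $\M_H^\mu$ for the open set of slope stable
sheaves. Line bundles are written additively.

\begin{notation}
An ample divisor $A$ is fixed throughout. A \emph{constant} is a number
depending only on $X$, $A$ and $r$.
\end{notation}

\begin{thm}[{\cite{GL2,O}; see \cite[Chapter 9]{HL}}]\label{t:GLO}
If $\Delta$ exceeds a constant, then $\M_A^\mu$ is irreducible and normal of
dimension $d$.
\end{thm}

The constant can be taken independent of the determinant. Indeed, tensoring by
a line bundle preserves slope stability, and
$\operatorname{Pic}X/r\operatorname{Pic}X$ is finite.

We use three further facts about slope $A$-semistable sheaves, all found in
\cite[Chapter 3]{HL}. They satisfy Bogomolov's inequality $\Delta\ge0$. A tensor
product of semistable bundles is semistable. By the Le Potier--Simpson estimate,
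$h^0$ is bounded in terms of the rank and an upper bound for the slope.

Recall that $\overline{\M}_H$ is a good quotient $R/\!/PGL(N)$. Here $R$ is the
fixed determinant locus in the open subset $\widetilde R$ of a Quot scheme which
parametrizes $H$-semistable sheaves $E$ with a basis of $H^0(E(nH))$, up to
scalars, for some $n\gg0$. By \cite[\S4.5]{HL}, every component of $R$ has
dimension at least $d+N^2-1$, and $R$ is a local complete intersection if it has
this dimension. At a point $E$ of $\widetilde R$, the Kodaira--Spencer map onto
$\Ext^1(E,E)$ has a kernel of dimension $N^2-\hom(E,E)$.

\begin{defn}
For a filtration $0=E_0\subset E_1\subset\dots\subset E_\ell=E$ with factors
$G_i=E_i/E_{i-1}$, put
$$\chi_+=\sum_{i<j}\chi(G_i,G_j).$$
\end{defn}

\begin{lem}\label{l:flag}
At such a filtration, the relative flag scheme over $\widetilde R$ has dimension
at most
$$d+N^2-\chi(\Oh_X)+\chi_++\sum_{i\le j}\hom(G_i,G_j(K)).$$
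\end{lem}

\begin{proof}
We use the groups $\Ext^k_\pm$ of \cite{DL}; see also \cite[\S2.A]{HL}. They
fit in a long exact sequence
$$\cdots\to\Ext^k_-\to\Ext^k(E,E)\to\Ext^k_+\to\Ext^{k+1}_-\to\cdots,$$
and $\Ext^*_-$ is the limit of a spectral sequence starting from
$\bigoplus_{i\le j}\Ext^*(G_j,G_i)$. The tangent space of the flag scheme is an
extension of the kernel of $T_E\widetilde R\to\Ext^1(E,E)\to\Ext^1_+$ by
$\Ext^0_+$. Its dimension is therefore
$$N^2+\ext^1_--\ext^0_-=N^2-\chi(E,E)+\chi_++\ext^2_-.$$
Now $-\chi(E,E)=d-\chi(\Oh_X)$, and Serre duality bounds $\ext^2_-$ by the sum
in the statement.
\end{proof}

\section{Filtrations and two polarizations}\label{s:filt}

In this section $E$ is a slope $H$-semistable sheaf of rank $r$ and
discriminant $\Delta$ which is not slope $A$-stable. Refine its
Harder--Narasimhan filtration for $A$ by Jordan--H\"older filtrations. We obtain
torsion-free slope $A$-stable factors $G_1,\dots,G_\ell$, where $\ell\ge2$ and
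$$\mu_A(G_1)\ge\dots\ge\mu_A(G_\ell).$$
Our aim is to bound $\chi_+$.

\begin{notation}
Let $r_i$ and $\Delta_i$ be the rank and discriminant of $G_i$. Put
$$\eta_i=\frac{c_1(G_i)}{r_i}-\frac{c_1(E)}{r},\qquad
\rho_i=\sum_{j>i}r_j-\sum_{j<i}r_j,$$
$$Q=-r\sum_i r_i\eta_i^2,\qquad
\Lambda=\sum_{i<j}r_ir_j\,K\cdot(\eta_i-\eta_j)=\sum_i r_i\rho_i\,K\cdot\eta_i.$$
On $\mathbb R^\ell$ we use the scalar product
$\langle u,w\rangle=\sum r_iu_iw_i$ and its norm $|\cdot|$.
\end{notation}

Additivity of the Chern character gives
\begin{equation}\label{e:disc}
\Delta=Q+\sum_i\frac r{r_i}\Delta_i.
\end{equation}
By Riemann--Roch,
$$\chi(G_i,G_j)-\chi(G_j,G_i)=r_ir_j\,K\cdot(\eta_i-\eta_j),\qquad
\chi(G_i,G_i)=r_i^2\chi(\Oh_X)-\Delta_i.$$
The sum of all the $\chi(G_i,G_j)$ is $\chi(E,E)$. Hence
\begin{equation}\label{e:chi}
2\chi_+=\Lambda-\Delta+\sum_i\Delta_i+\Bigl(r^2-\sum_ir_i^2\Bigr)\chi(\Oh_X).
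\end{equation}

\begin{prop}\label{p:key}
We have $Q\ge0$, and there is a constant $\gamma\ge0$ such that
$$\Lambda\le|\rho|\sqrt{(\vartheta(H)+\gamma)\,Q/r}.$$
\end{prop}

\begin{proof}
Rescale $A$ and $H$ so that $A^2=H^2=1$, and put
$\gamma_0=(K\cdot A)^2-K^2\ge0$. Let $u_i=\eta_i\cdot A$ and
$w_i=\eta_i\cdot H$. The $u_i$ are nonincreasing. Since $E$ is $H$-semistable,
the partial sums $W_i=\sum_{j\le i}r_jw_j$ are nonpositive, and $W_\ell=0$.
Therefore
\begin{equation}\label{e:signs}
\langle u,w\rangle=\sum_{i<\ell}(u_i-u_{i+1})W_i\le0,\qquad
\langle\rho,u\rangle=\sum_{i<j}r_ir_j(u_i-u_j)\ge0.
\end{equation}

If $H=A$, then $u=w$, so $u=0$. All the $\eta_i$ lie in the negative definite
space $A^\perp$, and the assertion holds with $\gamma=\gamma_0$ by
Cauchy--Schwarz.

Suppose $H\ne A$. Put $c=A\cdot H>1$ and $s=\sqrt{c^2-1}$. Denote by a prime the
projection to the negative definite space $\langle A,H\rangle^\perp$, and put
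$z^2=-\sum r_i\eta_i'^{\,2}$ with $z\ge0$. Inverting the Gram matrix of $A,H$
and using \eqref{e:signs}, we find
\begin{equation}\label{e:Q}
\frac Qr=\frac{|u|^2-2c\langle u,w\rangle+|w|^2}{s^2}+z^2
\ \ge\ \frac{|u|^2+|w|^2}{s^2}+z^2.
\end{equation}
In particular $Q\ge0$.

Write $K=aA+bH+K'$ and $a_+=\max(a,0)$. A direct computation gives
\begin{equation}\label{e:K}
s^2b^2-K'^{\,2}=\gamma_0,\qquad s^2a^2-K'^{\,2}=(K\cdot H)^2-K^2.
\end{equation}
By \eqref{e:signs}, \eqref{e:Q}, \eqref{e:K} and Cauchy--Schwarz,
\begin{align*}
\Lambda&=a\langle\rho,u\rangle+b\langle\rho,w\rangle
+\sum_ir_i\rho_i\,K'\cdot\eta_i'\\
&\le|\rho|\Bigl(a_+|u|+|b|\,|w|+z\sqrt{-K'^{\,2}}\Bigr)
\le|\rho|\sqrt{(s^2a_+^2+\gamma_0)\,Q/r}.
\end{align*}
If $K\cdot H\ge0$, then \eqref{e:K} gives $s^2a_+^2\le\vartheta(H)-K^2$. If
$K\cdot H=ac+b<0$, then $a_+\le|b|$, so $s^2a_+^2\le\gamma_0$. Thus
$\gamma=2\gamma_0+|K^2|$ works in all cases.
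\end{proof}

\begin{lem}\label{l:rho}
Let $m=\max r_i$ and $x=\max(1/2,m/r)$. Then
$$\frac{|\rho|^2}{r}\le4x(1-x)\,\frac{r^2-1}{3}.$$
\end{lem}

\begin{proof}
Divide $[0,r]$ into consecutive intervals of lengths $r_i$. The mean of $r-2t$
on the $i$-th interval is $\rho_i$. Integrating $(r-2t)^2$ gives
$$3|\rho|^2=r^3-\sum r_i^3.$$
This is at most $r^3-r$, which settles the case $x=1/2$.

Otherwise $r/2\le m\le r-1$, and
$$3|\rho|^2\le r^3-m^3-(r-m)=(r-m)(r^2+rm+m^2-1).$$
So we need
$$r(r^2+rm+m^2-1)-4m(r^2-1)\le0.$$
The left side is convex in $m$. It equals $r(4-r^2)/4$ at $m=r/2$ and
$(r-1)(4-r^2)$ at $m=r-1$. Both values are nonpositive.
\end{proof}

\begin{prop}\label{p:chi}
Put $\tau=\frac{r^2-1}{3}(\vartheta(H)+\gamma)$. Then

{\rm($i$)} $\chi_+\le\tau/8+r^2|\chi(\Oh_X)|$;

{\rm($ii$)} if $\Delta\ge\tau$, then
$\chi_+\le-(\Delta-\tau)/(2r)+r^2|\chi(\Oh_X)|$.
\end{prop}

\begin{proof}
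Proposition \ref{p:key} and Lemma \ref{l:rho} give
$\Lambda\le2\sqrt{x(1-x)\tau Q}$. Hence
$$\Lambda\le\sqrt{\tau Q}\le Q+\tau/4
\qquad\text{and}\qquad
\Lambda\le xQ+(1-x)\tau.$$
Bogomolov's inequality and \eqref{e:disc} give
$0\le\sum\Delta_i\le x(\Delta-Q)$. It follows that
$$\Delta-\sum\Delta_i\ge(1-x)\Delta+xQ\ge Q.$$
So $\Lambda-\Delta+\sum\Delta_i$ is at most $\tau/4$, and also at most
$-(1-x)(\Delta-\tau)$. Since $1-x\ge1/r$, both assertions follow from
\eqref{e:chi}.
\end{proof}

\section{The spaces $\M_H$ over the whole ample cone}

We now turn these inequalities into statements about moduli. Let $Z\subset R$
be the closed subset of sheaves which are not slope $A$-stable.

\begin{prop}\label{p:Z}
There is a constant $C_1$ such that, for every $H$,

{\rm($i$)} $\dim Z\le d+N^2-1+\tau/8+C_1$;

{\rm($ii$)} if $\Delta\ge\tau$, then
$\dim Z\le d+N^2-1-(\Delta-\tau)/(2r)+C_1$;

{\rm($iii$)} $\dim(R\setminus Z)\le d+N^2-1+C_1$.
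\end{prop}

\begin{proof}
Filter a sheaf of $Z$ as in \S\ref{s:filt}. For $i\le j$, the bundle
$G_i^*\otimes G_j^{**}(K)$ is slope $A$-semistable, of rank at most $r^2$ and of
slope at most $K\cdot A$. So $\hom(G_i,G_j(K))$ is bounded by a constant.

The filtrations of this kind form open subsets of countably many relative flag
schemes, whose images cover $Z$. Lemma \ref{l:flag} and Proposition \ref{p:chi}
give ($i$) and ($ii$). The same argument with the trivial filtration gives
($iii$).
\end{proof}

\begin{thm}\label{t:main}
Let $r\ge2$. There is a number $C=C(X,r)$ with the following properties, for
every ample divisor $H$ and every determinant.

{\rm($i$)} For every $\Delta$,
$$\dim\M_H\le d+\frac{r^2-1}{24}\,\vartheta(H)+C.$$

{\rm($ii$)} Suppose that
$$\Delta\ge\frac{r^2-1}{3}\,\vartheta(H)+C.$$
Then $\overline{\M}_H$ is empty or is irreducible and normal. If $\M_H$ is
nonempty, it is an irreducible normal local complete intersection of dimension
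$d$, birational to $\M_A^\mu$.
\end{thm}

\begin{proof}
The stable locus of $R$ is a principal $PGL(N)$-bundle over $\M_H$. So ($i$)
follows from parts ($i$) and ($iii$) of Proposition \ref{p:Z}.

For ($ii$), we may assume that $R$ is nonempty. Take $C$ so large that Theorem
\ref{t:GLO} applies and that Proposition \ref{p:Z}($ii$) gives
$\dim Z\le d+N^2-3$. Then $Z$ has codimension at least two in every component of
$R$.

The complement $R\setminus Z$ is a principal $PGL(N)$-bundle over the open set
of Gieseker $H$-semistable sheaves in $\M_A^\mu$. It is therefore irreducible
and normal of dimension $d+N^2-1$. Hence $R$ is irreducible of this dimension,
and so is a local complete intersection. It is regular in codimension one, so it
is normal by Serre's criterion.

Irreducibility and normality pass to the good quotient $\overline{\M}_H$. The
local properties of $\M_H$ descend from the stable locus of $R$. If that locus
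is nonempty, it meets $R\setminus Z$, so $\M_H$ and $\M_A^\mu$ have a nonempty
open subset in common.
\end{proof}

\section{Walls near the boundary of the ample cone}

In this section we show that both coefficients in Theorem \ref{t:main} are
optimal. The bundles we use are iterated extensions of line bundles that have
equal slopes on a wall. In rank two, the stability of a nonsplit extension on
one side of its wall is found in Qin \cite{Q2} and Hu--Li \cite[\S4]{HuL}.

\begin{lem}\label{l:near}
Let $E$ be a bundle filtered by line bundles $L_1,\dots,L_r$, and let $H_0$ be a
real ample class. There is a neighborhood $U$ of $H_0$, depending only on $H_0$
and the $L_i$, with the following property. If $H\in U$ and $0\ne S\subset E$
satisfies $\mu_H(S)\ge\mu_H(E)$, then $\mu_{H_0}(S)\ge\mu_{H_0}(E)$.
\end{lem}

\begin{proof}
The induced filtration on $S$ shows that $c_1(S)=\sum_{i\in I}L_i-\Gamma$, where
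$|I|=\rank S$ and $\Gamma$ is effective or zero. Suppose $\mu_H(S)\ge\mu_H(E)$
for some $H$ in a fixed compact ample neighborhood of $H_0$. Then $\Gamma$ has
bounded degree, so it lies in a finite set of numerical classes. Thus only
finitely many strict inequalities at $H_0$ have to persist on $U$.
\end{proof}

\begin{prop}\label{p:chain}
Let $\xi$ be a line bundle and $H_0$ a real ample class such that
$$\xi\cdot H_0=0,\qquad \xi\cdot A>|K\cdot A|,\qquad \chi(\xi)<0.$$
Let $H$ be a rational class sufficiently near $H_0$ with $\xi\cdot H<0$. Then
there is a nonempty family of pairwise non-isomorphic slope $H$-stable bundles,
filtered by $L_i=-i\xi$ for $1\le i\le r$. Their discriminant is
$$\Delta=-\frac{r^2(r^2-1)}{12}\,\xi^2,$$
and the dimension of the family differs by a constant from
$$d+\frac{r(r^2-1)}{24}\,(2K\cdot\xi+r\xi^2).$$
\end{prop}

\begin{proof}
The hypotheses give $H^0(k\xi)=H^2(k\xi)=0$ for $k\ge1$, and $H^1(\xi)\ne0$.
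Starting from $E_1=L_1$, we construct extensions
$$0\to E_i\to E_{i+1}\to L_{i+1}\to0.$$
The space $\Ext^1(L_{i+1},E_i)$ has dimension $-\sum_{k=1}^i\chi(k\xi)$, and it
maps onto $\Ext^1(L_{i+1},L_i)=H^1(\xi)$. We choose a class with nonzero image.
Up to scalars, these choices form a tower of open subsets of projective bundles,
of dimension
$$-\sum_{i<j}\chi((j-i)\xi)-(r-1).$$
The two formulas follow from Riemann--Roch and the identities
$$\sum_{i<j}(j-i)=\frac{r(r^2-1)}6,\qquad
\sum_{i<j}(j-i)^2=\frac{r^2(r^2-1)}{12}.$$

The bundle $E=E_r$ is $H_0$-semistable of slope zero. Let $S$ be a nonzero
saturated subsheaf of $H_0$-slope zero. Outside a finite set, the $i$-th graded
piece of $S$ is $0$ or $L_i$. Suppose that the $(i+1)$-st piece is nonzero and
the $i$-th is zero. Then the extension $E_{i+1}/E_{i-1}$ splits outside a finite
set, hence everywhere, contrary to our choice. So $S$ is one of the $E_j$.

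The numbers $L_i\cdot H$ increase strictly with $i$. Thus $\mu_H(E_j)<\mu_H(E)$
for $j<r$, and $E$ is slope $H$-stable by Lemma \ref{l:near}. The same argument
shows that every $E_j$ is stable, and therefore simple. Finally, an isomorphism
between two of our bundles preserves the subsheaves $E_j$. By induction on $j$,
the successive extension classes are proportional.
\end{proof}

\begin{defn}
A class in $\Num(X)\otimes\mathbb R$ is \emph{irrational} if it is not a real
multiple of an integral class.
\end{defn}

\begin{thm}\label{t:sharp}
Suppose that $X$ has an irrational nef class $D$ with $D^2=0$ and $K\cdot D>0$.
Let $r\ge2$ and $0<t<1$. There are ample divisors $H_n$ with
$\vartheta(H_n)\to\infty$, and reducible moduli spaces $\M_{H_n}$ of rank $r$,
whose discriminants $\Delta_n$ and expected dimensions $d_n$ satisfy
$$\lim\frac{\Delta_n}{\vartheta(H_n)}=\frac{r^2-1}{3}\,t^2,\qquad
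\liminf\frac{\dim\M_{H_n}-d_n}{\vartheta(H_n)}\ge\frac{r^2-1}{6}\,t(1-t).$$
\end{thm}

\begin{proof}
Put $\kappa=K\cdot D$. Let $p$ be a large odd integer, to be fixed below, and
put $y=t\kappa/(rp)$.

Since $D$ is irrational, its intersection numbers with integral classes are
dense in $\mathbb R$. By Dirichlet's theorem, arbitrarily large multiples of $D$
come arbitrarily close to integral classes. So there are line bundles $\zeta_n$
of class $x_nD+e_n$ such that
$$x_n\to\infty,\qquad e_n\cdot D\to-y,\qquad \|e_n\|^2=o(x_n),$$
for any fixed norm. Then $\zeta_n^2\sim-2x_ny$ and $K\cdot\zeta_n\sim\kappa x_n$.

The wall $\zeta_n^\perp$ contains the ample class $D+\epsilon_nA$, where
$\epsilon_n\sim y/(x_n\,D\cdot A)$. The square of this class is asymptotic to
$2y/x_n$. For large $n$, Proposition \ref{p:chain} applies at this class to both
$\xi=\zeta_n$ and $\xi=p\zeta_n$. Choose one rational ample class $H_n$ which
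serves for both, so near $D+\epsilon_nA$ that
$$\vartheta(H_n)\sim\frac{\kappa^2x_n}{2y}=\frac{rp\kappa x_n}{2t}.$$
After scaling, $H_n$ is an ample divisor.

Let $\M_{H_n}$ be the moduli space containing the family given by
$\xi=p\zeta_n$. Its discriminant satisfies
$$\Delta_n\sim\frac{r^2(r^2-1)}6\,p^2x_ny
\sim\frac{r^2-1}3\,t^2\,\vartheta(H_n).$$
The dimension of the family exceeds $d_n$ by an amount asymptotic to
\begin{equation}\label{e:excess}
\frac{r(r^2-1)}{12}\,(1-t)\,p\kappa x_n
\sim\frac{r^2-1}6\,t(1-t)\,\vartheta(H_n).
\end{equation}

It remains to prove reducibility. Let $F$ be a bundle given by $\xi=\zeta_n$.
Since $p$ is odd, the twist of $F$ by $-\frac12(p-1)(r+1)\zeta_n$ is defined. It
has the determinant of $\M_{H_n}$ and discriminant $\Delta_n/p^2$. So it has a
subsheaf $F'$ of finite colength which is a point of $\M_{H_n}$. The tangent
space at $F'$ has dimension at most
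$$d_n+\hom(F',F'(K))\le d_n+\hom(F,F(K))
\le d_n+\sum_{i,j}h^0\bigl(K+(j-i)\zeta_n\bigr).$$

Fix a smooth ample curve $B$ with $B\cdot D>2\kappa$. It does not depend on $p$.
For $|k|<r$ and large $n$, we have $(K+k\zeta_n-B)\cdot D<0$. So the sections of
$K+k\zeta_n$ restrict injectively to $B$, and
$h^0(K+k\zeta_n)\le rx_n\,D\cdot B$. The local dimension at $F'$ is therefore at
most $d_n+r^3x_n\,D\cdot B$. We take $p$ so large that
$r(r^2-1)(1-t)p\kappa>12r^3D\cdot B$. By \eqref{e:excess}, $\M_{H_n}$ then has
components of different dimensions for large $n$.
\end{proof}

\begin{cor}
For every $r\ge2$, the coefficients $\frac{r^2-1}{3}$ and $\frac{r^2-1}{24}$ in
Theorem \ref{t:main} are best possible. The first is best possible for
irreducibility alone, and also for the dimension alone.
\end{cor}

\begin{proof}
Let $X$ be a double cover of the square of an elliptic curve, branched along a
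smooth ample curve. The nef cone of that abelian surface is round and has
dimension at least three, so it contains an irrational class of square zero. Let
$D$ be its pullback. Since $K$ is ample, $K\cdot D>0$. Apply Theorem
\ref{t:sharp} with $t$ close to $1$, and with $t=1/2$.
\end{proof}

\section{Bounds independent of the polarization}

\begin{defn}
We say that $X$ has a \emph{uniform bound in rank $r$} if there is a number
$\Delta_0$ with the following property. For all $H$, all determinants and all
$\Delta\ge\Delta_0$, the space $\M_H$ is empty or is irreducible of dimension
$d$.
\end{defn}

Theorem \ref{t:sharp} deals with irrational rays on the boundary of the ample
cone. We now treat rational ones. Let $D$ be a nef divisor with $D^2=0$ and
$\kappa=K\cdot D>0$. Choose a divisor $\sigma$ for which $k=\sigma\cdot D$ is
positive and as small as possible. Then $k\le\kappa$.

\begin{lem}\label{l:G}
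There is a bundle $G$ of rank three, filtered by line bundles, with
$c_1(G)\cdot D=k$, which is slope stable for $D+\epsilon A$ for all small
$\epsilon>0$.
\end{lem}

\begin{proof}
Call an effective divisor $\Gamma$, possibly zero, \emph{vertical} if
$\Gamma\cdot D=0$. Put $\zeta=nD-\sigma$. For large $n$ we shall find
$e_1,e_2\in H^1(\zeta)$ such that
\begin{equation}\label{e:indep}
f_1e_1+f_2e_2\ne0\quad\text{in }H^1(\zeta+\Gamma)
\end{equation}
whenever $\Gamma$ is vertical and $f_1,f_2\in H^0(\Oh_X(\Gamma))$ are not both
zero.

Suppose first that some vertical divisor moves in a linear system. By the Hodge
index theorem, its moving part has square zero and is proportional to $D$. It
defines a fibration $\pi\colon X\to T$ with connected fibers of genus $g\ge2$.
The lemma is unchanged by rescaling the numerical class of $D$, so we may take
$D$ to be a fiber. The sheaf $R^1\pi_*\zeta$ has rank $g-1+k\ge2$, and it is
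globally generated for large $n$. By the Leray spectral sequence, we can choose
$e_1,e_2$ independent over $\mathbb C(T)$ on the generic fiber. The functions
$f_i$ belong to $\mathbb C(T)$, so \eqref{e:indep} holds.

Suppose next that no vertical divisor moves. Let $W_\Gamma$ be the kernel of
$H^1(\zeta)\to H^1(\zeta+\Gamma)$. For vertical $\Gamma$ these spaces form a
directed family, which has a largest member $W$. It suffices to choose $e_1,e_2$
independent modulo $W$. By Riemann--Roch, $h^1(\zeta)\to\infty$ with $n$. So we
only have to bound $\dim W$.

Take $\Gamma$ minimal with $W_\Gamma=W$. If a component $\Gamma_0$ had
$(\zeta+\Gamma)\cdot\Gamma_0<0$, we would get $W_{\Gamma-\Gamma_0}=W_\Gamma$.
Therefore
\begin{equation}\label{e:vert}
(\Gamma-\sigma)\cdot\Gamma_0\ge0
\quad\text{for every component $\Gamma_0$ of $\Gamma$.}
\end{equation}
The intersection matrix of these components is negative definite. Otherwise they
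would support a nonzero effective divisor of square zero. That divisor would be
numerically a positive multiple of $D$, contradicting \eqref{e:vert}.

There are only finitely many vertical curves of negative square. Indeed, their
images in the definite space $D^\perp/\mathbb RD$ are nonzero and make pairwise
non-acute angles. Moreover \eqref{e:vert} gives $\Gamma^2\ge\sigma\cdot\Gamma$.
So $\Gamma$ belongs to a finite set independent of $n$. The degrees of
$\zeta+\Gamma$ on the components of $\Gamma$ do not involve $n$. Hence
$\dim W\le h^0((\zeta+\Gamma)|_\Gamma)$ is bounded, as required.

In both cases, let
$$0\to\Oh_X^{\oplus2}\to G\to\Oh_X(-\zeta)\to0$$
be the extension with class $(e_1,e_2)$. Suppose that $S\subset G$ is saturated
of rank one or two, with $c_1(S)\cdot D>0$. Then $c_1(S)\cdot D\ge k$. The sheaf
$S'=S\cap\Oh_X^{\oplus2}$ has $c_1(S')\cdot D\le0$. It follows that
$c_1(S')\cdot D=0$, and that outside a finite set the image of $S$ is
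$\Oh_X(-\zeta-\Gamma)$ with $\Gamma$ vertical.

Now $S'$ has rank at most one. So it is killed by a nonzero map
$\Oh_X^{\oplus2}\to\Oh_X(\Gamma')$ with $\Gamma'$ vertical. Push the extension
out along this map and pull it back to $\Oh_X(-\zeta-\Gamma)$. The sheaf $S$
splits the result outside a finite set, hence everywhere. This contradicts
\eqref{e:indep} for $\Gamma+\Gamma'$.

Thus every subsheaf of rank one or two has $\mu_D\le0$, while $\mu_D(G)=k/3$.
The $A$-slopes of subsheaves of $G$ are bounded above, so the lemma follows.
\end{proof}

\begin{prop}\label{p:rational}
If $X$ has a nef divisor $D$ with $D^2=0$ and $K\cdot D>0$, then $X$ has no
uniform bound in rank four.
\end{prop}

\begin{proof}
Take $G$ from Lemma \ref{l:G}, and consider the nonsplit extensions
$$0\to\Oh_X(mD)\to E\to G\to0.$$
For large $m$, the two ends have the same slope for some $H_0=D+\epsilon_mA$,
where $\epsilon_m>0$ tends to zero. Both ends are slope $H_0$-stable. Since the
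extension does not split, $\Oh_X(mD)$ is the only proper nonzero saturated
subsheaf of $E$ with the same $H_0$-slope as $E$.

By Lemma \ref{l:near}, $E$ is slope stable for $H=D+\epsilon A$, when $\epsilon$
is rational and slightly less than $\epsilon_m$. The uniqueness of the subsheaf
shows that $\mathbb P\Ext^1(G,\Oh_X(mD))$ maps injectively to $\M_H$. By
Riemann--Roch,
$$\dim\M_H\ge m\bigl(k+\tfrac32\kappa\bigr)+O(1),\qquad
\Delta=2mk+O(1).$$
Since $\kappa\ge k$, both $\Delta$ and $\dim\M_H-d$ tend to infinity with $m$.
\end{proof}

We collect the conclusions.

\begin{thm}\label{t:uniform}
Let $X$ be a smooth complex projective surface.

{\rm($i$)} If $\vartheta$ is bounded on the ample cone, then $X$ has a uniform
bound in every rank. This holds if $-K$ is pseudoeffective. It also holds if
$K\cdot D<0$ for every nonzero real nef class $D$ with $D^2=0$.

{\rm($ii$)} If $K\cdot D>0$ for some real nef class $D$ with $D^2=0$, then $X$
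has no uniform bound in rank four.

{\rm($iii$)} If $X$ is of general type, the following are equivalent:

\quad{\rm($a$)} $X$ has a uniform bound in every rank $r\ge2$;

\quad{\rm($b$)} $X$ has a uniform bound in rank four;

\quad{\rm($c$)} every nonzero real nef class on $X$ is big.
\end{thm}

\begin{proof}
The first assertion of ($i$) follows from Theorem \ref{t:main}. If $-K$ is
pseudoeffective, then $\vartheta=0$. Suppose that $\vartheta(H_n)\to\infty$, and
normalize so that $H_n\cdot A=1$. A subsequence converges to a nonzero nef class
$D$ with $D^2=0$ and $K\cdot D\ge0$. This proves the last assertion of ($i$).

Part ($ii$) is Theorem \ref{t:sharp} when $D$ is irrational, and Proposition
\ref{p:rational} otherwise.

If $K$ is big, then $K\cdot D>0$ for every nonzero nef class $D$. A nef class
fails to be big exactly when its square is zero. So ($iii$) follows from ($i$)
and ($ii$).
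\end{proof}

\end{document}
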